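\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the power of the residual permutation test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the residual permutation test (RPT) of Wen, Wang and Wang for one coefficient of a linear model with $n$ observations and $p$ nuisance covariates. Their main theorem states that RPT detects a coefficient of order $n^{-t/(1+t)}$ when the noise has only a finite $(1+t)$-th moment and $p$ is almost as large as $n/3$. We give a self-contained proof of about one page, which needs no truncation and does not separate the diagonal of a quadratic form from its other entries. The key step compares the form with an independent copy of itself; the difference is a linear form in random signs. All heavy tails are then handled by one fact: the maximum of $n$ identically distributed integrable variables has mean $o(n)$. The proof gives an explicit bound on the Type II error for every fixed noise vector, so the noise need be neither independent across observations nor centred.
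\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that the data $(X,Z,Y)\in\R^{n\times p}\times\R^n\times\R^n$ satisfy
\begin{equation}\label{eq:model}
Y=X\beta+bZ+\eps,
\end{equation}
and that we wish to test $H_0:b=0$ against $H_1:b\neq0$. The matrix $X$ is deterministic and arbitrary, and $p$ may be proportional to $n$. For this problem \citet{WWW25} introduced the \emph{residual permutation test} (RPT). It controls the size at every $n>2p$ under the following condition.

\begin{assumption}[Exchangeable noise]\label{as:exch}
For every $n\times n$ permutation matrix $P$, the vectors $P\eps$ and $\eps$ have the same law.
\end{assumption}

The result that \citet{WWW25} call their main theorem (their Theorem~3, restated below as Theorem~\ref{thm:power}) concerns power. It assumes that
\begin{equation}\label{eq:modelZ}
Z=X\beta^Z+e,
\end{equation}
where the $e_i$ are i.i.d.\ with finite variance, and that the $\eps_i$ are i.i.d.\ with a finite $(1+t)$-th moment for some $t\in[0,1]$. Its conclusion is that RPT detects coefficients of order $n^{-t/(1+t)}$. The proof has to control a quadratic form $e^\top Me$ and a bilinear form $e^\top M\eps$, for matrices $M$ that inherit the arbitrariness of $X$. Neither form need have a finite variance, and the original argument deals with this through several truncations and seven auxiliary lemmas.

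We show that two short lemmas are enough. Our contributions are these:
\begin{itemize}
\item We prove the power theorem in full, with the same moment conditions, dimension range and signal strength. The proof occupies Appendices~\ref{app:lemmas} and~\ref{app:power}. Its only outside tools are the inequalities of Jensen, Markov and Cauchy--Schwarz, and dominated convergence.
\item We obtain along the way a finite-sample bound on the Type II error in which the noise enters only through $\|\eps\|_2$.
\item We deduce from this bound that the theorem holds for dependent noise, and we give a uniform version with no polynomial loss in the signal strength.
\end{itemize}

Section~\ref{sec:lit} describes earlier work and what we take from it. Section~\ref{sec:rpt} defines the test and recalls its size guarantee. Section~\ref{sec:power} states the power theorem and explains the idea of the proof, and Section~\ref{sec:broader} gives the two extensions. Section~\ref{sec:disc} concludes. All proofs are in the appendix.

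\subsection*{Notation}
We write $\|\cdot\|_q$ for the $\ell_q$-norm of a vector, $\|\cdot\|_\op$ for the operator norm, and $\spn(A)$ for the column space of $A$. For positive sequences, $x_n=\Omega(y_n)$ means $\liminf x_n/y_n>0$ and $x_n=\omega(y_n)$ means $x_n/y_n\to\infty$. Numbered results of \citet{WWW25} refer to the arXiv version.

\section{Literature review}\label{sec:lit}

The present work touches on permutation tests in regression, their power under heavy tails, and the concentration of quadratic forms. We take these in turn.

\subsection{Permutation-based tests of regression coefficients}

\citet{LB21} constructed an exact test under Assumption~\ref{as:exch} when $p$ is at most about $\alpha n$, where $\alpha$ is the level. RPT extends the range to $p<n/2$. \citet{Guan24} proposed a less conservative test with size at most $2\alpha$, and \citet{LZZ26} studied the size and Type II error of a version of it based on permutation groups. \citet{GTW26} adapted RPT to multi-way clustered data, with a power analysis that follows the framework of \citet{WWW25}.

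\subsection{Power analysis with heavy-tailed noise}

The proof of Theorem~3 in \citet{WWW25} rests on their Lemmas A3--A8 and A13. To treat $e^\top M\eps$, it conditions on $e$ and truncates $\eps_i$ at a level depending on $i$. The variance, the bias and the remainder are then bounded separately, the last by an argument of Borel--Cantelli type. To treat $e^\top Me$, it splits off the diagonal. The off-diagonal part is bounded by Chebyshev's inequality, and the diagonal part by a weak law for triangular arrays, which takes a second truncation.

Their proof of a heteroscedastic extension (Theorem~5) contains a shorter treatment of the bilinear form. It conditions on $\eps$ and shows, again by truncation, that $\|\eps\|_2^2=o_\pr(n^{2/(1+t)})$ for $t<1$ (Lemmas A15 and A16). As they note, this is a law of large numbers of Marcinkiewicz--Zygmund type. The resulting five-lemma route is the simplest earlier proof that we know of.

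We keep three ideas from that paper: the reduction to the two forms, the comparison of traces, and the conditioning on $\eps$. We replace all of its limit arguments.

\subsection{Quadratic forms in independent variables}

It is known that $e^\top Me=\E[e^\top Me]+o_\pr(n)$ for bounded $\|M\|_\op$ under a Lindeberg condition; see \citet{Yaskov15} and the references there. Concentration bounds for such forms are usually proved by separating the diagonal, as in \citet{RV13}, and bounds involving $\max_i|e_i|$ appear in \citet{KZ20}. We use none of these results.

Our Lemma~\ref{lem:swap} combines two classical devices. One is symmetrization with an independent copy $e'$ \citep[Chapter~6]{LT91}. The other is passing to the pair $(e-e',e+e')$, which is familiar from the decoupling of Gaussian chaos, where these two vectors are independent; see \citet{dlPG99} for decoupling in general. The difference $e-e'$ also appears, in another role, in the proof of Theorem~4 of \citet{WWW25}. We have not seen Lemma~\ref{lem:swap} stated elsewhere, but it is elementary and may be folklore.

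\section{Residual permutation test: definition and size validity}\label{sec:rpt}

Let $p<n/2$, and let $\mathcal P_K=\{P_0=I,P_1,\dots,P_K\}$ consist of distinct permutation matrices. We treat them as deterministic; if they are drawn independently of $(Z,\eps)$, we condition on them.

Let $V_0\in\R^{n\times(n-p)}$ have orthonormal columns and satisfy $V_0^\top X=0$. For $1\le k\le K$, let $\tilde V_k\in\R^{n\times(n-2p)}$ have orthonormal columns lying in $\spn(V_0)\cap\spn(P_kV_0)$. These matrices are chosen using $X$ and $\mathcal P_K$ only, and $X$ need not have full rank. By construction,
\begin{equation}\label{eq:orth}
\tilde V_k^\top X=0\qquad\text{and}\qquad \tilde V_k^\top P_kX=0 .
\end{equation}
Given a measurable real-valued function $T$, the p-value of RPT is
\begin{equation}\label{eq:pval}
\phi:=\frac{1}{K+1}\Bigl(1+\#\Bigl\{1\le k\le K:\ \min_{1\le j\le K}T(\tilde V_j^\top Z,\tilde V_j^\top Y)\le T(\tilde V_k^\top Z,\tilde V_k^\top P_kY)\Bigr\}\Bigr).
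\end{equation}

\begin{assumption}\label{as:group}
The set $\mathcal P_K$ is closed under multiplication.
\end{assumption}

\begin{theorem}[\citealp{WWW25}, Theorem~2]\label{thm:size}
Let \eqref{eq:model} hold with $b=0$, $p<n/2$ and $Z$ deterministic. Under Assumptions~\ref{as:exch} and~\ref{as:group}, $\pr(\phi\le\alpha)\le\alpha$ for every $\alpha\in[0,1]$.
\end{theorem}

The power analysis does not use this theorem. For completeness, Appendix~\ref{app:size} gives its proof, which is the original reduction followed by the standard counting argument for group invariance tests \citep{Hoeffding52,HG18}.

\section{Analysis of statistical power}\label{sec:power}

From now on $T(x,y)=|\langle x,y\rangle|$. We write
\[
\Pi_0:=V_0V_0^\top,\qquad \Pi_k:=\tilde V_k\tilde V_k^\top\quad(1\le k\le K)
\]
for the orthogonal projections, of ranks $n-p$ and $n-2p$ respectively. The next two assumptions are those of \citet{WWW25}.

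\begin{assumption}\label{as:iid}
The vector $Z$ follows \eqref{eq:modelZ}, and $e$ and $\eps$ are independent. The coordinates of $e$ are i.i.d.\ with a centred law $\pr_e$, and those of $\eps$ are i.i.d.\ with a centred law $\pr_\eps$.
\end{assumption}

\begin{assumption}\label{as:trace}
For $1\le k\le K$, we have $\tr P_k=0$ and $|\tr(\Pi_0P_k)|<K\sqrt{2p}$.
\end{assumption}

\begin{theorem}[\citealp{WWW25}, Theorem~3]\label{thm:power}
Fix $K\in\mathbb N$, $m>0$, $t\in[0,1]$, and laws $\pr_e,\pr_\eps$ with
\[
0<\E e_1^2<\infty\qquad\text{and}\qquad 0<\E|\eps_1|^{1+t}<\infty .
\]
For each $n$, let \eqref{eq:model} and Assumptions~\ref{as:iid} and~\ref{as:trace} hold with $n>(3+m)p$. Suppose that
\begin{equation}\label{eq:signal}
|b|=\Omega\bigl(n^{-t/(1+t)}\bigr)\ \text{ if } t<1,\qquad |b|=\omega\bigl(n^{-1/2}\bigr)\ \text{ if } t=1 .
\end{equation}
Then $\pr\bigl(\phi>\frac1{K+1}\bigr)\to0$ as $n\to\infty$.
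\end{theorem}

We derive Theorem~\ref{thm:power} from a finite-sample inequality. Put
\begin{equation}\label{eq:defs}
\sigma^2:=\E e_1^2,\qquad
\rho_n:=\Bigl(\frac{\E\|e\|_\infty^2}{n\sigma^2}\Bigr)^{1/2},\qquad
\Delta:=n-3p-\max_{1\le k\le K}|\tr(\Pi_0P_k)| .
\end{equation}

\begin{proposition}\label{prop:finite}
Let \eqref{eq:model} and \eqref{eq:modelZ} hold, where the $e_i$ are i.i.d.\ and centred with $0<\sigma^2<\infty$, and $\eps$ is any random vector independent of $e$. If $b\ne0$ and $\Delta>0$, then
\begin{equation}\label{eq:finite}
\pr\Bigl(\phi>\frac1{K+1}\Bigm|\eps\Bigr)\le\frac{2Kn}{\Delta}\Bigl(3\rho_n+\frac{\|\eps\|_2}{\sigma n|b|}\Bigr).
\end{equation}
\end{proposition}

\subsection{Proof sketch of Theorem~\ref{thm:power}}

Every statistic in \eqref{eq:pval} has the form $|b\,e^\top Me+e^\top M\eps|$. The unpermuted ones have $M=\Pi_j$ and the permuted ones have $M=\Pi_kP_k$. The trace of the first matrix exceeds the absolute trace of the second by at least $\Delta$, which is of order $n$. So the test rejects once $e^\top Me$ is within $o(n)$ of $\sigma^2\tr M$ and $e^\top M\eps$ is $o(n|b|)$.

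For the quadratic form, take $M$ symmetric and let $e'$ be an independent copy of $e$. Then
\[
e^\top Me-e'^\top Me'=(e-e')^\top M(e+e').
\]
Exchanging $e_i$ with $e_i'$ changes one sign in $e-e'$ and does not affect $e+e'$. The right-hand side is therefore a \emph{linear} form in independent random signs, and its conditional standard deviation is at most $\|e-e'\|_\infty\|e+e'\|_2$. This accounts for the diagonal and off-diagonal entries together, and no fourth moment appears.

The bilinear form has standard deviation at most $\sigma\|\eps\|_2$ given $\eps$, and $\|\eps\|_2^2\le\|\eps\|_\infty^{1-t}\sum_i|\eps_i|^{1+t}$. In both cases it only remains to show that the largest coordinate is small. The factor $\|\eps\|_\infty^{1-t}$ disappears at $t=1$, which is why \eqref{eq:signal} asks for slightly more in that case.

\section{Statistical power under broader classes of alternatives}\label{sec:broader}

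Since \eqref{eq:finite} holds for every noise vector, the joint law of the $\eps_i$ plays almost no part.

\begin{corollary}\label{cor:dep}
In Theorem~\ref{thm:power}, the $\eps_i$ may be uncentred and arbitrarily dependent, provided that each has law $\pr_\eps$ and that $\eps$ is independent of $e$.
\end{corollary}

In particular, the power guarantee covers exchangeable noise with a fixed marginal law, and not only i.i.d.\ noise. The bound also gives uniformity over classes of distributions.

\begin{corollary}\label{cor:unif}
Fix $K\in\mathbb N$, $t\in[0,1]$ and $m,\nu,\sigma_0>0$. Let \eqref{eq:model} and Assumptions~\ref{as:iid} and~\ref{as:trace} hold with $n>(3+m)p$ and $|b|=\omega(n^{-t/(1+t)})$. Then $\pr(\phi>\frac1{K+1})\to0$ uniformly over all $\pr_\eps$ and $\pr_e$ such that
\[
\E|\eps_1|^{1+t}\le2,\qquad \E|e_1|^{2+\nu}\le2,\qquad \E e_1^2\ge\sigma_0^2 .
\]
\end{corollary}

The first part of Theorem~10 in \citet{WWW25} is a statement of this kind for $|b|=\Omega(n^{-t/(1+t)+\delta})$ with $\delta>0$. It assumes $\E|e_1|^{2+\nu}\ge1$ in place of our lower bound on the variance, but that condition is not enough. Let $e_1$ equal each of $\pm L$ with probability $L^{-2-\nu}/2$, and $0$ otherwise. Then $\E|e_1|^{2+\nu}=1$, yet for fixed $n$ we have $\pr(e=0)\to1$ as $L\to\infty$, and $\phi=1$ when $e=0$.

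\section{Discussion}\label{sec:disc}

The power of RPT in the proportional regime comes down to a gap between two traces, one symmetrization, and the smallness of the largest coordinate. The symmetrization uses nothing about $M$ beyond its operator norm, so it may also shorten the analysis of other tests built from projected residuals.

We have not reproved the variants in \citet{WWW25} that allow $e$ to be heteroscedastic or of infinite variance, or $Z$ to be nonlinear in $X$ or deterministic. Also, \eqref{eq:finite} is linear in $K$. This is harmless in Theorem~\ref{thm:power}, where $K$ is fixed, but it does not recover their rates for growing $K$.

\appendix

\section{Proof of size validity}\label{app:size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Since $b=0$, \eqref{eq:orth} allows us to replace $Y$ by $\eps$ in \eqref{eq:pval}. Define
\[
g(u):=\min_{1\le j\le K}T(\tilde V_j^\top Z,\tilde V_j^\top u),\qquad
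R_\ell:=\#\{0\le k\le K: g(P_k\eps)\ge g(P_\ell\eps)\}.
\]
In the $k$-th comparison in \eqref{eq:pval}, the left side equals $g(\eps)$ and the right side is at least $g(P_k\eps)$. Hence $\phi\ge R_0/(K+1)$.

Right multiplication by $P_\ell$ permutes $\mathcal P_K$, so replacing $\eps$ by $P_\ell\eps$ turns $R_0$ into $R_\ell$. Thus $R_0,\dots,R_K$ have the same law. Let $S:=\{\ell:R_\ell\le\alpha(K+1)\}$. If $S$ is nonempty and $\ell$ minimizes $g(P_\ell\eps)$ over $S$, then $|S|\le R_\ell\le\alpha(K+1)$. Therefore $\pr(\phi\le\alpha)\le\pr(0\in S)=\E|S|/(K+1)\le\alpha$.
\end{proof}

\section{Two lemmas for the power analysis}\label{app:lemmas}

\begin{lemma}\label{lem:swap}
Let $e_1,\dots,e_n$ be i.i.d.\ and centred with variance $\sigma^2\in(0,\infty)$, and let $\rho_n$ be as in \eqref{eq:defs}. For every deterministic $M\in\R^{n\times n}$ with $\|M\|_\op\le1$,
\[
\E\bigl|e^\top Me-\sigma^2\tr M\bigr|\le3\sigma^2n\rho_n .
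\]
\end{lemma}

\begin{proof}
Replacing $M$ by $(M+M^\top)/2$, we may assume that $M$ is symmetric. Let $e'$ be an independent copy of $e$, and put $d:=e-e'$ and $s:=e+e'$. Then $e^\top Me-e'^\top Me'=d^\top Ms$ and $\E[e'^\top Me']=\sigma^2\tr M$.

Exchanging $e_i$ with $e'_i$ preserves the law of $(e,e')$, changes the sign of $d_i$, and fixes $s$. So $d^\top Ms$ has the same law as $\sum_i\xi_id_i(Ms)_i$, where the $\xi_i$ are i.i.d.\ uniform signs independent of $(e,e')$. Applying Jensen's inequality first to the average over $e'$ and then to the average over the signs, we get
\[
\E\bigl|e^\top Me-\sigma^2\tr M\bigr|
\le\E\Bigl|\sum_i\xi_id_i(Ms)_i\Bigr|
\le\E\Bigl[\Bigl(\sum_id_i^2(Ms)_i^2\Bigr)^{1/2}\Bigr]
\le\E\bigl[\|d\|_\infty\|s\|_2\bigr].
\]
Now $\E\|d\|_\infty^2\le4\E\|e\|_\infty^2=4\sigma^2n\rho_n^2$ and $\E\|s\|_2^2=2\sigma^2n$. By Cauchy--Schwarz, the right-hand side is at most $\sqrt8\,\sigma^2n\rho_n$.
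\end{proof}

\begin{lemma}\label{lem:max}
Let $W\ge0$ be integrable. For each $n$, let $W_1,\dots,W_n$ be possibly dependent variables, each with the law of $W$. Then $n^{-1}\E\max_{i\le n}W_i\to0$.
\end{lemma}

\begin{proof}
By a union bound and dominated convergence,
\[
\frac1n\,\E\max_{i\le n}W_i=\int_0^\infty\frac1n\,\pr\Bigl(\max_{i\le n}W_i>x\Bigr)dx\le\int_0^\infty\min\Bigl\{\frac1n,\ \pr(W>x)\Bigr\}dx\to0.\qedhere
\]
\end{proof}

\section{Proof of the power theorem}\label{app:power}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $M$ be one of the $2K$ matrices $\Pi_k$, $\Pi_kP_k$ with $1\le k\le K$. Then $\|M\|_\op\le1$, and \eqref{eq:orth} gives $X^\top M=0$ and $MX=0$. Hence $Z^\top MY=b\,e^\top Me+e^\top M\eps$. Put
\[
D(M):=\bigl|b^{-1}Z^\top MY-\sigma^2\tr M\bigr|.
\]
Since $\E[(e^\top M\eps)^2\mid\eps]=\sigma^2\|M\eps\|_2^2\le\sigma^2\|\eps\|_2^2$, Lemma~\ref{lem:swap} yields
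\begin{equation}\label{eq:D}
\E[D(M)\mid\eps]\le3\sigma^2n\rho_n+\sigma\|\eps\|_2/|b| .
\end{equation}

As $\spn(\tilde V_k)\subseteq\spn(V_0)$, the matrix $\Pi_0-\Pi_k$ is an orthogonal projection of rank $p$. If $u_1,\dots,u_p$ is an orthonormal basis of its range, then $|\tr((\Pi_0-\Pi_k)P_k)|=|\sum_iu_i^\top P_ku_i|\le p$. So for all $1\le j,k\le K$,
\begin{equation}\label{eq:gap}
\tr\Pi_j-|\tr(\Pi_kP_k)|\ge(n-2p)-p-|\tr(\Pi_0P_k)|\ge\Delta .
\end{equation}

If $\phi>1/(K+1)$, then $|Z^\top\Pi_jY|\le|Z^\top\Pi_kP_kY|$ for some $j$ and $k$. Dividing by $|b|$, we find
\[
\sigma^2\tr\Pi_j-D(\Pi_j)\le\sigma^2|\tr(\Pi_kP_k)|+D(\Pi_kP_k).
\]
By \eqref{eq:gap}, the sum of the $2K$ variables $D(M)$ is then at least $\sigma^2\Delta$. Markov's inequality and \eqref{eq:D} give \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Assumption~\ref{as:trace} and $n>(3+m)p$ give $\Delta/n\ge m/(3+m)-K/\sqrt n$. So for large $n$ we have $\Delta>0$, and the factor $2Kn/\Delta$ in \eqref{eq:finite} is bounded. Lemma~\ref{lem:max} with $W_i=e_i^2$ gives $\rho_n\to0$. Finally, $\eps_i^2\le\|\eps\|_\infty^{1-t}|\eps_i|^{1+t}$ implies
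\[
\Bigl(\frac{\|\eps\|_2}{n|b|}\Bigr)^2\le
\Bigl(\frac1n\max_{i\le n}|\eps_i|^{1+t}\Bigr)^{\frac{1-t}{1+t}}
\cdot\Bigl(\frac1n\sum_{i=1}^n|\eps_i|^{1+t}\Bigr)
\cdot\Bigl(\frac{n^{-t/(1+t)}}{|b|}\Bigr)^2 .
\]
The middle factor has constant mean, so it is $O_\pr(1)$. If $t<1$, the first factor is $o_\pr(1)$ by Lemma~\ref{lem:max}, and the last is bounded by \eqref{eq:signal}. If $t=1$, the first factor is $1$, and the last tends to $0$ by \eqref{eq:signal}.

In either case the right-hand side of \eqref{eq:finite} tends to $0$ in probability. The left-hand side lies in $[0,1]$, so its expectation $\pr(\phi>\frac1{K+1})$ tends to $0$.
\end{proof}

\section{Proof of the additional power results}

\begin{proof}[Proof of Corollary~\ref{cor:dep}]
The proof of Theorem~\ref{thm:power} uses only two facts about $\eps$: it is independent of $e$, and each $\eps_i$ has the same fixed law with a finite $(1+t)$-th moment.
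\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
Since $\|e\|_\infty\le\|e\|_{2+\nu}$ and $\|\eps\|_2\le\|\eps\|_{1+t}$, Jensen's inequality gives $\E\|e\|_\infty^2\le(2n)^{2/(2+\nu)}$ and $\E\|\eps\|_2\le(2n)^{1/(1+t)}$. Taking expectations in \eqref{eq:finite}, we obtain for large $n$
\[
\pr\Bigl(\phi>\frac1{K+1}\Bigr)\le\frac{2Kn}{\sigma_0\Delta}\Bigl(5\,n^{-\nu/(4+2\nu)}+\frac{2\,n^{-t/(1+t)}}{|b|}\Bigr).
\]
The right-hand side does not depend on $\pr_e$ or $\pr_\eps$. It tends to $0$ because $n/\Delta$ is bounded, as in the proof of Theorem~\ref{thm:power}.
\end{proof}

\end{document}
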